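\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\p}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\e}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[A short proof of the Fraser--Schoen existence theorem]
{A short proof of the Fraser--Schoen existence theorem for the first Steklov eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the product $\sigma_1L$ of the first Steklov eigenvalue and the boundary length is maximized by a smooth metric on each orientable surface of genus $0$ and on the M\"obius band, and that this metric comes from a free boundary minimal surface in a ball. An explicit transfer of boundary mass shows that $\sigma_1L$ can always be increased by making a hole. A maximizing measure is then found as a weak limit on circle domains. We show that it is smooth using the Hahn--Banach theorem and linear elliptic estimates.
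\end{abstract}

\maketitle

\section{Introduction}

A metric on a compact surface $M$ with boundary has a first nonzero Steklov eigenvalue $\sigma_1$ and a boundary length $L$. Their product does not change under scaling, and one may ask for the metric which makes it largest. For the disk the answer goes back to R. Weinstock \cite{W}. A. Fraser and R. Schoen found that a maximizing metric is tied to a {\it free boundary} minimal surface in the unit ball $B^n$, that is, one which meets $\p B^n$ at a right angle along its boundary. The purpose of this paper is to give a short proof of their main theorem \cite[Theorem 1.1]{FS}.

\begin{theorem}\label{main}
Suppose that $M$ is orientable of genus $0$ with $k\geq 2$ boundary components, or that $M$ is the M\"obius band. Then the supremum of $\sigma_1L$ over the smooth metrics on $M$ is attained by a smooth metric $g$. For some $n\geq 3$ there are $n$ linearly independent first eigenfunctions of $g$ which are the components of a branched conformal minimal immersion $\vp:M\to B^n$. This map satisfies the free boundary condition and is a $\sigma$-homothety from $g$ to the induced metric.
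\end{theorem}

The last condition means that the induced metric is conformal to $g$, with a factor which is a positive constant along $\p M$.

There are three difficulties. One must show that the supremum increases strictly with $k$, that this keeps a maximizing sequence from degenerating, and that the limit is smooth. The argument in \cite{FS} for the first point has a gap (see \cite[Appendix A]{GL}). It was filled by M. Karpukhin, R. Kusner, P. McGrath, and D. Stern \cite{KKMS}, who argue by contradiction from a min-max theory for free boundary harmonic maps. The second point is treated in \cite{FS} by an analysis of degenerating hyperbolic metrics, and for general topology by R. Petrides \cite{P}. For the third, \cite{FS}, \cite{P}, \cite{KKMS}, and \cite{V1} construct special maximizing sequences and prove that they converge. The shortest treatment of it that we know is by D. Vinokurov \cite{V2}, who passes to a weak limit and applies a formula for the Clarke subdifferential of an eigenvalue that may touch the essential spectrum.

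In Section \ref{section:properties} we settle the first point by a direct construction, which applies to every smooth metric on every surface. We remove a small disk and place a little mass on the new circle. A strictly smaller mass, distributed according to harmonic measure, is taken from the old boundary. The Schwarz inequality shows that the eigenvalue is almost unaffected, while the length has grown. For the second point we represent each surface as the complement of $k$ round disks in $\Sp^2$, and let the disks and the boundary measure converge together. We do not need to estimate eigenfunctions along the sequence.

In Section \ref{section:extremal} we treat the third point. A separation argument gives maps $F$ of nearly optimal energy, with mean value zero and with $|F|>1$ on $\p M$. Their limit consists of first eigenfunctions, and the same argument applied to nearby metrics gives conformality. Near a boundary point one component of the limit is positive, and after dividing by it the unknown measure disappears from the equation. Smoothness then follows from linear theory. Apart from textbook analysis, the proof quotes only Koebe's theorem on circle domains and Hersch's balancing lemma. It needs no min-max construction, nonsmooth calculus, hyperbolic geometry, multiplicity bound, or regularity theorem for harmonic maps.

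Several of the ideas are due to others. Maximization over measures was introduced by G. Kokarev \cite{K}. The closest earlier work to Section \ref{section:extremal} is \cite{V2}, which also studies a maximizing measure through a map into $\ell^2$. The smoothness of such a measure is proved there, so only our argument for it is new; see also \cite{AS}. The scale $1/\log(1/\e)$ for the mass of a hole, and the use of Weinstock's test functions on a degenerating M\"obius band, come from \cite{FS}. Circle domains were used for numerical work on this problem in \cite{OKO}. The use of convexity to pass from extremal metrics to minimal surfaces is due to N. Nadirashvili \cite{N} and A. El Soufi and S. Ilias \cite{EI}, and to \cite{FS} for the Steklov problem.

For the first Laplace eigenvalue on closed surfaces, the corresponding existence problem was completed in \cite{KPS}. That proof, like the one in \cite{KKMS}, rests on balanced sphere valued maps of controlled energy, which are obtained in \cite[Proposition 3.1]{KNPS} from the min-max theory of \cite{KS}. Our Lemma \ref{duality} is a weaker statement of the same kind, and it is enough for our purpose. It is a form of the convex duality familiar for eigenvalues of graphs \cite{GHW}, a Riemannian version of which is studied in \cite{Na}. We do not consider the uniqueness theorems of \cite{FS} or the behavior as $k$ tends to infinity.

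\section{Notation and preliminary results}\label{section:prelim}

Throughout, $M$ is a compact connected surface with nonempty boundary, and metrics are smooth up to $\p M$. We write $E(f)=E_g(f)=\int_M|\n f|^2\,da$ for scalar or vector valued $f$. This depends only on the conformal class of $g$. For a probability measure $\mu$ we set
\[
\Var_\mu(f)=\int\Big(f-\int f\,d\mu\Big)^2d\mu=\min_{c\in\R}\int(f-c)^2\,d\mu .
\]
A {\it pair} $(g,\mu)$ consists of a metric on $M$ and a probability measure on $\p M$ which is not a point mass. We define $\sigma_1(g,\mu)\in[0,\infty)$ to be the largest $\sigma$ such that
\begin{equation}\label{poincare}
\sigma\Var_\mu(f)\leq E_g(f)\quad\mbox{for all } f\in C^\infty(M).
\end{equation}
By approximation the inequality also holds for Lipschitz $f$. We call $\mu$ {\it smooth} if it has a smooth positive density. In that case $\mu$ is the boundary arclength of a metric conformal to $g$, and $\sigma_1(g,\mu)$ is the value of $\sigma_1L$ for this metric. Up to scaling every metric arises in this way.

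Let $S(M)\in(0,\infty]$ be the supremum of $\sigma_1(g,\mu)$ over all pairs, and call a pair {\it maximal} if it attains $S(M)$. An orientable surface of genus $0$ will be called {\it planar}, and we write $S_k$ for $S(M)$ when $M$ is planar with $k$ boundary components. Our aim is to find a maximal pair and to show that its measure is smooth.

At any point $p$ of a surface there are {\it logarithmic cutoffs}. These are smooth functions $0\leq\eta\leq1$, equal to $1$ near $p$, whose supports shrink to $p$ and whose energies tend to $0$. They show that a measure with an atom cannot satisfy
\begin{equation}\label{bounded}
\|f\|_{L^2(\mu)}\leq C\|f\|_{H^1}\quad\mbox{for all smooth } f.
\end{equation}
The next lemma is known (see \cite{K} and \cite[Section 3]{GKL}).

\begin{lemma}\label{atoms}
Let $\mu$ be a probability measure on a compact connected surface, which may be closed. If $\mu$ is not a point mass and satisfies \eqref{poincare} with $\sigma>0$, then it satisfies \eqref{bounded}. In particular it has no atoms.
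\end{lemma}

\begin{proof}
Fix a smooth $\chi$ with $\Var_\mu(\chi)>0$, and let $\bar f=\int f\,d\mu$. Since $\bar f\chi=\chi f-\chi(f-\bar f)$, we have
\[
|\bar f|\Var_\mu(\chi)^{1/2}\leq\Var_\mu(\chi f)^{1/2}+\sup|\chi|\,\Var_\mu(f)^{1/2}\leq C\|f\|_{H^1}.
\]
Now use $\int f^2\,d\mu=\bar f^2+\Var_\mu(f)$.
\end{proof}

We regard each $\R^d$ as a subspace of $\ell^2$. If $\sigma_1(g,\mu)>0$, then by \eqref{bounded} restriction to $\p M$ extends, one component at a time, to a bounded operator $\Tr:H^1(M,\ell^2)\to L^2(\mu,\ell^2)$. It vanishes on $H^1_0$ and agrees with restriction on Lipschitz maps. Inequality \eqref{poincare} extends to $H^1$. The usual Poincar\'e inequality and \eqref{bounded} also give
\begin{equation}\label{coercive}
\|F\|_{H^1}^2\leq CE(F)\quad\mbox{whenever } \int\Tr F\,d\mu=0 .
\end{equation}

\begin{lemma}\label{trace}
Suppose that $\sigma_1(g,\mu)>0$ and $F\in H^1(M,\ell^2)$. If $\Phi:\ell^2\to\ell^2$ is $1$-Lipschitz, then $\Phi\circ F\in H^1$, $E(\Phi\circ F)\leq E(F)$, and $\Tr(\Phi\circ F)=\Phi\circ\Tr F$.
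\end{lemma}

\begin{proof}
Let $F_j\to F$ in $H^1$, where the $F_j$ are smooth with values in finite dimensional subspaces. The Lipschitz maps $\Phi\circ F_j$ have energy at most $E(F_j)$ and converge to $\Phi\circ F$ in $L^2$, hence weakly in $H^1$. Their traces therefore converge weakly to $\Tr(\Phi\circ F)$. They also converge strongly to $\Phi\circ\Tr F$.
\end{proof}

Taking $\Phi$ to be the distance to a closed set, we see that if $F$ takes its values in that set, then so does $\Tr F$. Thus pointwise identities and weak inequalities among $H^1$ functions remain true $\mu$-almost everywhere. We omit $\Tr$ from now on.

We will use the following two classical results.

\begin{theorem}[Koebe; see {\cite[Chapter V, \S6]{Go}}]\label{koebe}
A planar surface with $k$ boundary components and any metric is conformally diffeomorphic, up to the boundary, to the complement in $\Sp^2$ of $k$ open round disks with disjoint closures.
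\end{theorem}

\begin{lemma}[Hersch \cite{H}; see also \cite{La}]\label{hersch}
Let $\mu$ be a finite measure without atoms on $\Sp^d$, where $d=1$ or $2$. There is a conformal automorphism $\psi$ of the closed ball $B^{d+1}$ such that $\int\psi\,d\mu=0$.
\end{lemma}

\section{Properties of maximizing sequences}\label{section:properties}

In this section we take limits of maximizing sequences. A sequence of planar surfaces may lose boundary components in the limit, so we begin by showing that an extra boundary component is always an advantage.

\begin{proposition}\label{hole}
Let $(g,\mu)$ be a pair on $M$ with $\mu$ smooth. Fix a conformal coordinate $z$ on a neighborhood of a closed disk $\{|z|\leq1\}$ in the interior, and let $M_\e=M\setminus\{|z|<\e\}$. There is $c>0$ such that, for all small $\e$, some smooth measure $\mu_\e$ on $\p M_\e$ satisfies
\[
\sigma_1(g,\mu_\e)\geq\sigma_1(g,\mu)+\frac{c}{\log(1/\e)} .
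\]
\end{proposition}

\begin{proof}
Put $\sigma=\sigma_1(g,\mu)$ and $R=\log(1/\e)\geq1$. Let $\lambda$ be the uniform probability measure on $\{|z|=\e\}$, and let $E_\e$ denote energy on $M_\e$. Let $\omega_x$ be the harmonic measure on $\p M$ seen from $x$, and write $\omega$ for the one seen from $z=0$. The Poisson kernel is smooth and positive, so there is $a\in(0,1)$ with
\[
a\mu\leq\omega_x\leq a^{-1}\mu\quad\mbox{for } |z(x)|\leq1 .
\]

Let $f\in C^\infty(M_\e)$ satisfy $\int_{\p M}f\,d\mu=0$. Write $f=\hat f+w$, where $\hat f$ is harmonic on all of $M$ and $w=0$ on $\p M$. Constants below are independent of $f$ and $\e$. Since $f$ has mean zero, $\hat f(x)=\int f\,d(\omega_x-a\mu)$. For $|z(x)|\leq 1$ the measure $\omega_x-a\mu$ is nonnegative with mass $1-a$, so the Schwarz inequality gives $\hat f(x)^2\leq(1-a)\int f^2\,d\omega_x$. The right side is harmonic in $x$, and averaging over the circle we get
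\begin{equation}\label{gain}
\int\hat f^2\,d\lambda\leq(1-a)\int f^2\,d\omega .
\end{equation}
Along each ray we have $w(\e e^{i\theta})^2\leq2w(e^{i\theta})^2+2R\int_\e^1w_r^2\,r\,dr$. We average in $\theta$ and use the trace and Poincar\'e inequalities on the fixed surface $M_1$, where $w$ vanishes on $\p M$. This gives
\begin{equation}\label{remainder}
\int w^2\,d\lambda\leq CR\,E_\e(w).
\end{equation}
Since $f^2\leq(1+a)\hat f^2+(1+a^{-1})w^2$, it follows that
\begin{equation}\label{circle}
\int f^2\,d\lambda\leq(1-a^2)\int f^2\,d\omega+C_1R\,E_\e(w).
\end{equation}

Next we compare energies. On $\{|z|\leq1/2\}$ we have $|\n\hat f|^2\leq CE(\hat f)$, so $E_\e(\hat f)\geq(1-C\e^2)E(\hat f)$. By Green's formula and \eqref{remainder},
\begin{align*}
2\Big|\int_{M_\e}\n\hat f\cdot\n w\,da\Big|&=2\Big|\int_{|z|=\e}w\,\hat f_r\,|dz|\Big|\\
&\leq C\e\big(R\,E(\hat f)E_\e(w)\big)^{1/2}\leq C\e^2R\,E(\hat f)+\tfrac12E_\e(w).
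\end{align*}
Therefore, for small $\e$,
\begin{equation}\label{energy}
E_\e(f)\geq(1-C\e^2R)\big(E(\hat f)+\tfrac12E_\e(w)\big).
\end{equation}

Now let $m=(2\sigma C_1R)^{-1}$ and
\[
\rho=\mu-m(1-a^2)\,\omega+m\lambda .
\]
When $m<a$ this measure has a smooth positive density on $\p M_\e$, and its mass is $1+a^2m$. By \eqref{circle} and by \eqref{poincare} for $\hat f$,
\[
\sigma\int f^2\,d\rho\leq\sigma\int f^2\,d\mu+\tfrac12E_\e(w)\leq E(\hat f)+\tfrac12E_\e(w).
\]
Every smooth function on $M_\e$ differs from such an $f$ by a constant. Hence \eqref{energy} shows that $\mu_\e=\rho/(1+a^2m)$ satisfies
\[
\sigma_1(g,\mu_\e)\geq\sigma(1+a^2m)(1-C\e^2R).
\]
As $m$ is a fixed multiple of $1/R$ and $\e^2R^2\to0$, this proves the proposition.
\end{proof}

We turn to compactness, beginning with the M\"obius band.

\begin{proposition}\label{band}
The M\"obius band carries a maximal pair.
\end{proposition}

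\begin{proof}
Every metric is conformal to one of the flat bands
\[
M_T=\big([-T,T]\times\R/2\pi\mathbb Z\big)\big/\,(t,\theta)\sim(-t,\theta+\pi).
\]
Separating variables, we find that the nonzero Steklov eigenvalues of $M_T$ are $m\coth(mT)$ for odd $m\geq1$ and $m\tanh(mT)$ for even $m\geq2$. For $T=1$ they all exceed $1$, and $L=2\pi$. Thus $S=S(M)>2\pi$.

Let $\gamma$ be either the core circle $\{t=0\}$ or a fiber of the map $\theta:M_T\to\R/\pi\mathbb Z$. We claim that if $\sigma_1(g,\mu)>0$ on $M_T$, and $0\leq\eta\leq1$ is Lipschitz and vanishes on $\gamma$, then
\begin{equation}\label{weinstock}
\sigma_1(g,\mu)\int\eta^2\,d\mu\leq\big(\sqrt{2\pi}+E(\eta)^{1/2}\big)^2 .
\end{equation}
Indeed, $M_T\setminus\gamma$ has a conformal embedding $\phi$ into the closed unit disk with $|\phi|=1$ on $\p M_T\setminus\gamma$. In the first case take $\phi=e^{t-T+i\theta}$ for $t>0$. In the second, $M_T\setminus\gamma$ is a rectangle in the strip $[-T,T]\times\R$, and we map the strip to the disk. By Lemmas \ref{atoms} and \ref{hersch} we may arrange that $\int\eta\phi\,d\mu=0$. The energy of $\phi$ is twice the area of its image, so it is at most $2\pi$. Applying \eqref{poincare} to the two components of $\eta\phi$ gives \eqref{weinstock}.

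Take a maximizing sequence of measures $\mu_j$ on bands $M_{T_j}$, with $T_j\to T\in[0,\infty]$. Since $S>2\pi$, there can be no functions $\eta_j$ as above with $E(\eta_j)\to0$ and $\int\eta_j^2\,d\mu_j\to1$.

If $T=\infty$, then $\eta_j=|t|/T_j$ would be such a sequence. If $T=0$, divide $\R/\pi\mathbb Z$ into $q_j=\lceil T_j^{-1/2}\rceil$ equal intervals, and choose one over which $\mu_j$ has mass at most $1/q_j$. Let $\eta_j(\theta)$ equal $1$ outside this interval and decrease linearly to $0$ at its midpoint. Then $E(\eta_j)=8q_jT_j/\pi\to0$, which is again impossible.

Hence $0<T<\infty$. After rescaling $t$, the metrics converge smoothly to the flat metric $g$ of $M_T$, and we may assume that $\mu_j\to\mu$ weakly. If $\mu$ were a point mass, logarithmic cutoffs at that point would contradict \eqref{weinstock}. So $(g,\mu)$ is a pair, and passing to the limit in \eqref{poincare} gives $\sigma_1(g,\mu)\geq S$.
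\end{proof}

In the planar case we allow the surface to degenerate and identify the limit.

\begin{proposition}\label{planar}
For each $k\geq1$ there is a planar surface with $l\leq k$ boundary components which carries a pair with $\sigma_1(g,\mu)\geq S_k$.
\end{proposition}

\begin{proof}
By Theorem \ref{koebe} we may take a maximizing sequence of measures $\mu_j$ on domains $\Omega_j\subset\Sp^2$, each the complement of $k$ round disks. By Lemmas \ref{atoms} and \ref{hersch} we may assume that $\int x\,d\mu_j=0$. Pass to a subsequence along which the centers and radii of the disks converge and $\mu_j\to\mu$ weakly. Discard the disks whose radii tend to $0$. Let $D_i$ be the remaining closed limit disks, and let $\Omega=\Sp^2\setminus\bigcup D_i$. The characteristic functions of the $\Omega_j$ converge to that of $\Omega$ almost everywhere, so
\begin{equation}\label{limit}
S_k\Var_\mu(f)\leq\int_\Omega|\n f|^2\,da\quad\mbox{for all } f\in C^\infty(\Sp^2).
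\end{equation}
Since $\int x\,d\mu=0$, the measure $\mu$ is not a point mass. Thus \eqref{limit} implies that $S_k<\infty$ and $\Omega\neq\emptyset$. By Lemma \ref{atoms} on $\Sp^2$, $\mu$ has no atoms, and so it is carried by the circles $\p D_i$.

The $D_i$ have disjoint interiors and do not cover $\Sp^2$. Hence two of them are either disjoint or tangent at one point, and no three have a common point. Let $Z$ be the finite set of points of tangency. A M\"obius transformation sending $p\in Z$ to infinity takes the two circles through $p$ to parallel lines. So near $p$ the set $\overline\Omega\setminus Z$ has two ends, each conformal to a half strip $\{\operatorname{Re}\zeta>0,\ 0\leq\operatorname{Im}\zeta\leq\pi\}$. In the coordinate $e^{-\zeta}$ such an end is a half disk with its center removed. Adding these centers, we obtain a compact Riemann surface $N$ with smooth boundary, possibly disconnected, whose interior is $\Omega$. We give $N$ a smooth conformal metric $g$ and regard $\mu$ as a measure on $\p N$.

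A smooth function on $N$ which vanishes near the added points agrees on $\overline\Omega\setminus Z$ with a smooth function on $\Sp^2$, so it satisfies \eqref{limit}. Any $f\in C^\infty(N)$ can be made to vanish near these points by multiplying by factors $1-\eta$, with $\eta$ a logarithmic cutoff. As $\mu$ has no atoms, this changes both sides of \eqref{limit} by arbitrarily little. Therefore \eqref{limit} holds for all $f\in C^\infty(N)$. Applying it to locally constant functions, we see that $\mu$ is carried by a single component $N_0$ of $N$. On $N_0$ we then have $\sigma_1(g,\mu)\geq S_k$.

The interior $\Omega_0$ of $N_0$ is a domain in $\Sp^2$. So $N_0$ is planar, and the number $l$ of its boundary components is the number of components of $\Sp^2\setminus\Omega_0$. Each of these contains a point of $\p\Omega_0$, and hence contains one of the $D_i$. Thus $l\leq k$.
\end{proof}

\section{The regularity and existence of maximizing metrics}\label{section:extremal}

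We now show that a maximal pair on any surface $M$ comes from a free boundary minimal surface. Maximality enters through the following lemma.

\begin{lemma}\label{duality}
Suppose that $\sigma_1(g,\mu)>0$ and $\Lambda>S(M)$. For every metric $g'$ on $M$ there is a smooth map $F$ from $M$ to some $\R^d$ such that
\[
\int F\,d\mu=0,\qquad E_{g'}(F)\leq\Lambda,\qquad |F|>1\ \mbox{ on }\p M .
\]
\end{lemma}

\begin{proof}
Let $A\subset C^0(\p M)$ consist of the functions $|F|^2$, where $F$ is a smooth map to some $\R^d$ satisfying the first two conditions. This set is convex, since with $F$ and $G$ we may use $(\sqrt s\,F,\sqrt{1-s}\,G)$. If the lemma fails, then $A$ is disjoint from the open convex set of functions greater than $1$. By the Hahn--Banach theorem a nonzero signed measure $\rho$ separates the two sets. It is bounded below on the second set, so it is nonnegative, and we normalize its mass to be $1$. Then $\int|F|^2\,d\rho\leq1$ for all $|F|^2\in A$. By scaling, this gives
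\[
\Lambda\int\Big(f-\int f\,d\mu\Big)^2d\rho\leq E_{g'}(f)\quad\mbox{for all } f\in C^\infty(M).
\]
Since $\mu$ satisfies \eqref{bounded}, so does $\rho$, and hence $\rho$ is not a point mass. The left side is at least $\Lambda\Var_\rho(f)$. Thus $\sigma_1(g',\rho)\geq\Lambda>S(M)$, a contradiction.
\end{proof}

For a map $F$ we let $\tau(F)=\sum_i dF_i\otimes dF_i-\frac12|\n F|^2g$, which vanishes exactly when $F$ is weakly conformal. If $h$ is a smooth symmetric $2$-tensor, then
\begin{equation}\label{variation}
E_{g+th}(F)=E_g(F)-t\int_M\la\tau(F),h\ra\,da+O(t^2)E_g(F),
\end{equation}
with an error bound independent of $F$.

\begin{proposition}\label{eigenmap}
Let $(g,\mu)$ be a maximal pair, let $\sigma=S(M)$, and let $h$ be a smooth symmetric $2$-tensor. There is $F\in H^1(M,\ell^2)$ with $E(F)=\sigma$ such that
\begin{enumerate}
\item[(i)] $\int_M\la\n F,\n G\ra\,da=\sigma\int F\cdot G\,d\mu$ for all $G\in H^1(M,\ell^2)$;
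\item[(ii)] $|F|\leq1$ on $M$, and $1-|F|\in H^1_0(M)$;
\item[(iii)] $\int_M\la\tau(F),h\ra\,da\geq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For small $t>0$, let $F_t$ be given by Lemma \ref{duality} with $g'=g+th$ and $\Lambda=\sigma+t^2$. By \eqref{poincare} we have $E(F_t)\geq\sigma\int|F_t|^2\,d\mu\geq\sigma$. Comparing with \eqref{variation}, we find
\begin{equation}\label{approx}
\lim_{t\to0}E(F_t)=\sigma,\qquad\int_M\la\tau(F_t),h\ra\,da\geq-Ct .
\end{equation}
By \eqref{coercive} the $F_t$ are bounded in $H^1$. Expand $F_t=\sum_{m\geq1}a_{t,m}\psi_m$, where the $\psi_m$ are an orthonormal basis of Neumann eigenfunctions of the Laplacian. The Gram--Schmidt process lets us compose $F_t$ with an orthogonal map so that $a_{t,m}\in\R^m$ for every $m$. Along a sequence $t\to0$ each coefficient then converges in norm, and the energy bound makes the tails of the series uniformly small in $L^2$. So we may assume that $F_t\to F$ strongly in $L^2(M,\ell^2)$ and weakly in $H^1$. In particular $\int F\,d\mu=0$.

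The functions $(1-|F_t|)_+$ are bounded in $H^1_0(M)$ and converge in $L^2$, so $(1-|F|)_+\in H^1_0(M)$. By Lemma \ref{trace}, $|F|\geq1$ holds $\mu$-almost everywhere. Therefore
\[
\sigma\leq\sigma\int|F|^2\,d\mu\leq E(F)\leq\lim E(F_t)=\sigma ,
\]
and equality holds throughout. Equality in the last step means that the convergence is strong in $H^1$, so (iii) follows from \eqref{approx}. Equality in the middle step means that each component of $F$ is a zero of the nonnegative quadratic form $E-\sigma\Var_\mu$. It then lies in the kernel of this form, which is (i). Equality in the first step means that $|F|=1$ $\mu$-almost everywhere.

It remains to prove that $|F|\leq1$. Let $P$ be the nearest point projection onto the closed unit ball of $\ell^2$, and let $G=F-P\circ F$. Then $G=0$ $\mu$-almost everywhere, so (i) gives $E(P\circ F)=E(F)+E(G)$. Since $P$ is $1$-Lipschitz we get $E(G)=0$, and $G=0$ by \eqref{coercive}.
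\end{proof}

\begin{proposition}\label{smooth}
If $(g,\mu)$ is a maximal pair, then $\mu$ is smooth.
\end{proposition}

\begin{proof}
Let $F$ be given by Proposition \ref{eigenmap} with $h=0$. By (i) it is harmonic, and hence smooth in the interior. Choose a conformal coordinate centered at a boundary point, in which $M$ is the upper half plane. Let $D_r=\{|z|<r,\ \operatorname{Im}z\geq0\}$, with diameter $I_r$ and bounding semicircle $C_r$.

\medskip\noindent
{\em Step 1.} There are $r>0$ and a unit vector $e$ such that $u=F\cdot e\geq1/2$ on $D_r$.

\medskip
If $L(r)$ is the length of the curve $F(C_r)$, then $\int L(r)^2\,dr/r\leq\pi E(F)$ by the Schwarz inequality. Thus $L(r)<1/2$ on a set of positive measure in every interval $(0,\delta)$. By (ii), $|F|$ tends to $1$ at the ends of $C_r$ for almost every $r$. Since $\mu$ has no atoms, we may choose $r$ with both properties and with $\mu(\overline{I_r})<1/3$. Let $e$ be the limit of $F$ at one end of $C_r$, so that $u>1/2$ on $C_r$.

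The function $w$ which equals $(\frac12-u)_+$ on $D_r$ and $0$ elsewhere is then in $H^1(M)$. It satisfies $0\leq w\leq3/2$, $uw=w/2-w^2$, and $\n u\cdot\n w=-|\n w|^2$. Taking $G=we$ in (i), we get
\[
E(w)=\sigma\int\big(w^2-\tfrac12w\big)\,d\mu\leq\tfrac23\,\sigma\int w^2\,d\mu .
\]
On the other hand, \eqref{poincare} and the Schwarz inequality give
\[
E(w)\geq\sigma\Var_\mu(w)\geq\big(1-\mu(\overline{I_r})\big)\,\sigma\int w^2\,d\mu .
\]
Hence $\int w^2\,d\mu=E(w)=0$, and so $w=0$.

\medskip\noindent
{\em Step 2.} The map $F$ is smooth up to the boundary.

\medskip
We divide by the positive solution $u$. Set $V=F/u$ on $D_r$, so that $1\leq|V|\leq2$. For a unit vector $b$ let $f=F\cdot b$ and $v=V\cdot b$. If $\zeta$ is smooth with compact support in $D_r$, not necessarily vanishing on $I_r$, then by (i)
\begin{align*}
\int_{D_r}u^2\,\n v\cdot\n\zeta\,da&=\int_M\big(\n f\cdot\n(u\zeta)-\n u\cdot\n(f\zeta)\big)\,da\\
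&=\sigma\int(fu\zeta-uf\zeta)\,d\mu=0 .
\end{align*}
Thus $v$ is a weak solution of $\operatorname{div}(u^2\n v)=0$ with the homogeneous Neumann condition on $I_r$. The measure $\mu$ no longer appears.

We use three standard facts (see \cite[Chapters 6 and 8]{GT} and \cite{ADN}). All of them are meant on compact subsets of $D_r$, up to $I_r$, and $m\geq0$ is an integer.
\begin{enumerate}
\item[(a)] Since $1/4\leq u^2\leq1$, even reflection and the De Giorgi--Nash theorem give $v\in C^{0,\alpha}$ for a fixed $\alpha\in(0,1)$.
\item[(b)] If $u\in C^{m,\alpha}$, then the Schauder estimates give $v\in C^{m+1,\alpha}$.
\item[(c)] A harmonic function in $H^1$ whose trace on $I_r$ is $C^{m,\alpha}$ is itself $C^{m,\alpha}$.
\end{enumerate}
The bounds in (a) and (b) depend only on $u$ and on $\sup|v|\leq2$. They are therefore uniform in $b$, and taking the supremum over $b$ shows that they hold for the $\ell^2$ valued map $V$. By (ii) we have $u=1/|V|$ on $I_r$. So if $V\in C^{m,\alpha}$, then $u\in C^{m,\alpha}$ by (c), and $V\in C^{m+1,\alpha}$ by (b). Starting from (a), we conclude that $V$, $u$, and $F=uV$ are smooth.

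\medskip
Finally, take $G=\zeta F$ in (i) with $\zeta\in C^\infty(M)$ and integrate by parts. As $|F|=1$ on $\p M$, this gives $\sigma\mu=\frac12\p_\nu|F|^2\,ds$, where $\nu$ is the outward conormal. The function $|F|^2$ is subharmonic, and it is not constant because $\Delta|F|^2=2|\n F|^2$. It takes its maximum at every point of $\p M$, so the density is positive by the Hopf lemma.
\end{proof}

\begin{theorem}\label{regularity}
If $M$ carries a maximal pair, then there is a smooth metric $g$ on $M$ with $\sigma_1L=S(M)$. In particular $g$ maximizes $\sigma_1L$. There are linearly independent first eigenfunctions of $g$ which form a branched conformal minimal immersion $\vp:M\to B^n$. It satisfies the free boundary condition and is a $\sigma$-homothety.
\end{theorem}

\begin{proof}
Let $(g,\mu)$ be maximal. By Proposition \ref{smooth} we may change $g$ conformally so that $\mu$ is its boundary arclength. Then $L=1$ and $\sigma_1=\sigma=S(M)$. Let $d$ be the dimension of the first eigenspace, and let $K$ be the set of maps $\Phi:M\to\R^d$ with components in this space and with $|\Phi|=1$ on $\p M$. The set $K$ is compact.

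Any map to $\ell^2$ whose components lie in the first eigenspace spans a subspace of dimension at most $d$. So the maps of Proposition \ref{eigenmap} belong to $K$ after a linear isometry, which does not change $\tau$. The same is true of $(\sqrt s\,\Phi,\sqrt{1-s}\,\Psi)$ for $\Phi,\Psi\in K$. Thus $\tau(K)$ is nonempty, compact, and convex. Choose $\vp\in K$ for which $\|\tau(\vp)\|_{L^2}$ is least. By convexity,
\[
\int_M\la\tau(\Phi),\tau(\vp)\ra\,da\geq\|\tau(\vp)\|_{L^2}^2\quad\mbox{for all }\Phi\in K .
\]
Proposition \ref{eigenmap} with $h=-\tau(\vp)$ gives a $\Phi$ for which the left side is at most $0$. Hence $\tau(\vp)=0$.

So $\vp$ is a nonconstant weakly conformal harmonic map, that is, a branched minimal immersion. Replacing $\R^d$ by the span $\R^n$ of the image makes its components independent. The maximum principle gives $|\vp|<1$ in the interior. On $\p M$ we have $\p_\nu\vp=\sigma\vp$, which is the free boundary condition. It also shows that $|\p_\nu\vp|=\sigma$, so by conformality the induced metric equals $\sigma^2g$ along $\p M$.
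\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
The M\"obius band carries a maximal pair by Proposition \ref{band}. For planar surfaces we show by induction on $k$ that $S_k$ is attained and that $S_1<\dots<S_k$. The case $k=1$ is Proposition \ref{planar}. Assume the statement for $k-1$. The measure attaining $S_{k-1}$ is smooth by Proposition \ref{smooth}, so Proposition \ref{hole} gives $S_k>S_{k-1}$. The pair in Proposition \ref{planar} satisfies $S_l\geq\sigma_1(g,\mu)\geq S_k$. This forces $l=k$, and the pair is maximal.

Theorem \ref{regularity} now gives all of the assertions except that $n\geq3$. Conformality excludes $n=1$, so suppose that $n=2$. Then $\vp$ is a local diffeomorphism away from a finite set of interior branch points. The complement of this set is thus orientable, which excludes the M\"obius band. If $M$ is planar with $k\geq2$, there must be a branch point $p$, since otherwise $M$ would cover the disk.

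We finish with the nodal argument of S. Y. Cheng \cite{Ch}. Choose a unit vector $e\perp\vp(p)$. The first eigenfunction $u=\vp\cdot e$ vanishes to order at least two at $p$, so its sign alternates on at least four sectors at $p$. The set $\{u>0\}$ is connected in the interior of $M$. Otherwise the restrictions of $u$ to two of its components, extended by zero, would have a nontrivial combination of mean zero. This combination would give equality in \eqref{poincare}, so it would be harmonic, although it vanishes on an open set. Likewise $\{u<0\}$ is connected. Joining two positive sectors inside $\{u>0\}$ and closing up through $p$, we get a simple closed curve in $M\subset\Sp^2$ which separates two negative sectors. This contradiction shows that $n\geq3$.
\end{proof}

\end{document}
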